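\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of H\"older continuity]{A short proof of H\"older
continuity for generalized parabolic $p$-Laplacian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hwang and Lieberman proved that bounded weak solutions of equations modeled on
\[
u_t-\di\left(\frac{g(|Du|)}{|Du|}Du\right)=0
\]
are locally H\"older continuous when the growth exponents $1<g_0\le g_1$
satisfy $g_1\le2$ or $g_0\ge2$. We give a short, self-contained proof which
makes no such distinction and is valid whenever $1<g_0\le g_1<\infty$.
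Dividing the solution by a rapidly decaying level creates a large source term,
and this term reduces the expansion of positivity to one ordinary differential
inequality followed by one De Giorgi iteration.
\end{abstract}

\maketitle

\section*{Introduction}

De Giorgi's method \cite{DG57} proves H\"older continuity by showing that the
oscillation of a solution drops by a fixed factor from one scale to the next.
For parabolic equations
\begin{equation}\label{I:eq}
u_t-\di\mathbf A(x,t,u,Du)=0
\end{equation}
with $p$-growth, the case $p=2$ is treated in \cite{LSU}. When $p\ne2$, each
level of the solution has its own time scale, whereas the method needs many
levels in a single cylinder. DiBenedetto \cite{DB86} overcame this obstacle for
$p>2$ by intrinsic scaling, and Chen and DiBenedetto \cite{ChDB88,ChDB92} did
so for $p<2$ by a different argument; see \cite{DB93}.

Later proofs rest on the expansion of positivity of DiBenedetto, Gianazza, and
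Vespri \cite{DGV08,DGV10,DGV12}. H\"older continuity was derived along these
lines by Gianazza, Surnachev, and Vespri \cite{GSV10} for $p>2$, by Ciani and
Vespri \cite{CV20} for $p<2$, and by Liao \cite{Liao20} for both ranges. These
are the simplest proofs known to us. Much of their work lies in the expansion
of positivity itself. It is proved separately for $p>2$ and $p<2$, by
propagating a measure estimate in time, changing variables, shrinking the
measure through many levels, and iterating.

We work under the hypotheses of Hwang and Lieberman \cite{HL14}, which go back
to \cite{Lie91}. Let $g$ be continuous and nondecreasing on $[0,\infty)$ and
positive on $(0,\infty)$, and let $G(a)=\int_0^a g$. We assume that
\begin{equation}\label{I:str}
\mathbf A(x,t,u,\xi)\cdot\xi\ge C_0G(|\xi|),\qquad
|\mathbf A(x,t,u,\xi)|\le C_1g(|\xi|)
\end{equation}
with positive constants $C_0$ and $C_1$, and that
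\begin{equation}\label{I:G}
g_0G(a)\le ag(a)\le g_1G(a)\quad\text{for all }a>0,
\end{equation}
where $1<g_0\le g_1<\infty$. A \emph{bounded weak solution} in an open set
$\Omega\subset\mathbb R^{N+1}$ is a function $u\in L^\infty(\Omega)$ which has
a weak spatial gradient with $G(|Du|)\in L^1_{\rm loc}(\Omega)$ and satisfies
\eqref{I:eq} in the sense of distributions. No continuity is assumed, even in
time.

The main theorem of \cite{HL14} (see also \cite{HL15a,HL15b}) is a H\"older
estimate for such solutions when $g_1\le2$ or $g_0\ge2$, with a separate proof
for each case. Theorem~\ref{T:main} below is the same estimate without that
restriction. As far as we know, it is new when $g_0<2<g_1$. The continuity
theorem of Skrypnik and Voitovych \cite{SV21} still requires the equation to be
either degenerate or singular for large gradients. The results of Baroni and
Lindfors \cite{BL17} and Antonini \cite{An26} allow mixed growth, but they
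require $\mathbf A$ to be differentiable in $\xi$, and independent of $x$ or
H\"older continuous in $x$.

Here is the idea. Given a nonnegative solution $u$, we divide it by a level
$k=\omega e^{-\Lambda s}$, where $s$ is time measured at each instant in the
scale belonging to $k$. The quotient $v$ solves an equation with the source
term $\Lambda v$ and with structure constants that do not depend on $\Lambda$.
With $\zeta=1-|x|$ and $w=(\zeta-v)_+$, the energy estimate in the unit ball
reads
\[
\frac{d}{ds}\int w^2\,dx\le
C-c_0\int|Dw|^{g_0}\,dx-2\Lambda\int w(\zeta-w)\,dx .
\]
The last two integrals form a double-well energy with wells $w=0$ and
$w=\zeta$. A Sobolev function cannot jump from one well to the other, so for
large $\Lambda$ this energy is large unless $w$ is close to a single well.
Hence, if $w$ starts away from $\zeta$, then $\int w^2\,dx$ decreases at a
definite rate until it is small. De Giorgi's iteration then bounds $v$ from
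below. We need no logarithmic estimate, no separate propagation in time, no
shrinking through many levels, and no comparison of any exponent with $2$. The
only outside tools are textbook facts about Sobolev functions.

Several ingredients are borrowed. The exponential change of variables comes
from \cite{DGV08,DGV10}. There its rate is dictated by $p-2$, and it serves to
keep a measure estimate valid while many levels are examined. What we add is
that the rate is a free, large parameter, and that the source term does the
shrinking. A differential inequality for a spatial integral, with a different
integrand, is central to \cite{ChDB92}. Truncation by a Lipschitz barrier in
place of a cutoff function is used in \cite{CCV11}. The double-well energy is
of the type studied by Modica and Mortola \cite{MM77}, and excluding jumps by
compactness is a familiar form of De Giorgi's isoperimetric lemma \cite{Va16}.
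Because of this compactness step, our H\"older exponent, although determined by
the data, is not given by a formula.

Section~\ref{S1} fixes the notation and the geometry. In Section~\ref{S2} we
state the Main Lemma and deduce the H\"older estimate from it.
Section~\ref{S3} proves the Main Lemma from four auxiliary results, which are
established in Section~\ref{S4}.

\section{Preliminaries}\label{S1}

\subsection{Notation}
The \emph{data} are $N$, $g_0$, $g_1$, $C_0$, and $C_1$. The letter $C$ denotes
positive constants determined by the data, and we abbreviate $p=g_0$. We write
$B_\rho$ for the ball of radius $\rho$ about the origin of $\mathbb R^N$, and
we set
\[
\zeta(x)=1-|x|,\qquad Z=\int_{B_1}\zeta^2\,dx .
\]

\subsection{Geometry}
The time scale belonging to a level $k>0$ and a radius $\rho>0$, and the
corresponding cylinder, are
\[
T_{k,\rho}=\frac{k^2}{G(k/\rho)},\qquad
Q_{k,\rho}=B_\rho\times(-T_{k,\rho},0).
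\]
For $z\in\mathbb R^{N+1}$ we put $Q^z_{k,\rho}=z+Q_{k,\rho}$. Of the parabolic
boundary $\partial_P\Omega$ we use only one property: a segment which starts in
$\Omega$, and along which $t$ does not increase, cannot leave $\Omega$ without
meeting $\partial_P\Omega$.

\subsection{Useful inequalities}

\begin{lemma}\label{L:G}
Let $a,b\ge0$ and $k,\rho>0$.
\begin{enumerate}
\item[(a)] If $\beta\ge1$, then
$\beta^{g_0}G(a)\le G(\beta a)\le\beta^{g_1}G(a)$.
\item[(b)] $ag(b)\le g_1\bigl(G(a)+G(b)\bigr)$.
\item[(c)] If $0<\beta\le1$, then $T_{k,\beta\rho}\le\beta T_{k,\rho}$ and
$Q_{k,\beta^2\rho}\subset Q_{\beta k,\beta\rho}\subset Q_{k,\rho}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), integrate the bounds for $g/G$ given by \eqref{I:G}. For (b), note
that $ag(b)\le ag(a)+bg(b)$ since $g$ is monotone. The inequality in (c)
follows from (a). Together with $T_{\beta k,\beta\rho}=\beta^2T_{k,\rho}$, it
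gives the inclusions.
\end{proof}

\section{The Main Lemma and the proof of H\"older continuity}\label{S2}

From now on, $u$ is a bounded weak solution of \eqref{I:eq} in $\Omega$, and
\eqref{I:str} and \eqref{I:G} hold with $1<g_0\le g_1<\infty$.

\begin{lemma}[Main Lemma]\label{L:main}
There are constants $\sigma\in(\frac34,1)$ and $\lambda\in(0,1)$, determined by
the data, with the following property. If $\omega,\rho>0$, if the closure of
$Q^z_{\omega,\rho}$ lies in $\Omega$, and if
$\essosc_{Q^z_{\omega,\rho}}u\le\omega$, then
\[
\essosc_{Q^z_{\omega,\lambda\rho}}u\le\sigma\omega .
\]
\end{lemma}

The proof is in Section~\ref{S3}. To state the theorem, set
$U=\essosc_\Omega u$. We assume that $U>0$, since otherwise $u$ is constant. As
in \cite{HL14}, define
\[
|\tau|_G=\frac{U}{G^{-1}(U^2/|\tau|)}\quad(\tau\ne0),\qquad |0|_G=0,
\]
so that $|\tau|_G\le r$ exactly when $|\tau|\le T_{U,r}$. For
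$\Omega'\subset\Omega$, let $\dist_P(\Omega';\partial_P\Omega)$ be the infimum
of $|x-x'|+|t-t'|_G$ over all $(x,t)\in\Omega'$ and
$(x',t')\in\partial_P\Omega$ with $t'\le t$.

\begin{theorem}\label{T:main}
After modification on a null set, $u$ is continuous in $\Omega$. There is
$\alpha\in(0,1)$, determined by the data, such that, if $\Omega'\subset\Omega$
and $d=\dist_P(\Omega';\partial_P\Omega)>0$, then all points $(x_1,t_1)$ and
$(x_2,t_2)$ of $\Omega'$ satisfy
\begin{equation}\label{E:H1}
|u(x_1,t_1)-u(x_2,t_2)|\le
3U\left(\frac{|x_1-x_2|+|t_1-t_2|_G}{d}\right)^\alpha .
\end{equation}
Moreover, with $m=\max\{|t_1-t_2|^{1/g_0},|t_1-t_2|^{1/g_1}\}$,
\begin{equation}\label{E:H2}
|u(x_1,t_1)-u(x_2,t_2)|\le
3U\left(\frac{|x_1-x_2|+mU/G^{-1}(U^2)}{d}\right)^\alpha .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that the closure of $Q^z_{U,\rho}$ lies in $\Omega$, and let $Q_n$ be
the cylinder $Q^z_{\omega_n,\rho_n}$ with $\omega_n=\sigma^nU$ and
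$\rho_n=(\sigma\lambda)^n\rho$. Lemma~\ref{L:G}(c) gives
\[
Q_{n+1}\subset Q^z_{\omega_n,\lambda\rho_n}\subset Q_n
\quad\text{and}\quad
Q^z_{U,(\sigma^2\lambda)^n\rho}\subset Q_n .
\]
By the Main Lemma and induction, $\essosc_{Q_n}u\le\sigma^nU$. Define
$\alpha\in(0,\frac12)$ by $(\sigma^2\lambda)^\alpha=\sigma$. Choosing $n$ with
$(\sigma^2\lambda)^{n+1}<r/\rho\le(\sigma^2\lambda)^n$, we obtain
\begin{equation}\label{E:decay}
\essosc_{Q^z_{U,r}}u\le\frac U\sigma\left(\frac r\rho\right)^\alpha
\quad\text{for }0<r\le\rho .
\end{equation}

Given $(x,t)\in\Omega$, apply \eqref{E:decay} with $z=(x,t+\frac12T_{U,r})$,
with a small fixed $\rho$, and with $r\to0$. These cylinders are neighborhoods
of $(x,t)$, so the essential oscillation of $u$ vanishes at every point of
$\Omega$. Thus $u$ has a continuous representative.

To prove \eqref{E:H1}, we may assume that the two points are distinct and that
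$t_2\le t_1$. Take $z=(x_1,t_1)$ and $\rho=d/3$. (If $d=\infty$, use a finite
$d$ and let it tend to infinity.) The closure of $Q^z_{U,\rho}$ does not meet
$\partial_P\Omega$, so it lies in $\Omega$. Let $r=|x_1-x_2|+|t_1-t_2|_G$. If
$r\le\rho$, then both points belong to the closure of $Q^z_{U,r}$, and
\eqref{E:H1} follows from \eqref{E:decay} because $3^\alpha/\sigma<3$. If
$r>\rho$, then the right side of \eqref{E:H1} exceeds $U$.

Finally, let $\tau=|t_1-t_2|>0$ and $a=G^{-1}(U^2)$. We have $m=\tau^{1/g_1}$
if $\tau\le1$ and $m=\tau^{1/g_0}$ if $\tau>1$. In both cases
Lemma~\ref{L:G}(a) gives $G(a/m)\le U^2/\tau$, that is, $|\tau|_G\le mU/a$.
Hence \eqref{E:H1} implies \eqref{E:H2}.
\end{proof}

Condition \eqref{I:G} persists if $g_0$ is decreased and $g_1$ is increased.
For power growth, one value of $\alpha$ therefore serves for all exponents in a
compact subset of $(1,\infty)$. In particular, nothing degenerates near the
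exponent $2$.

\section{Proof of the Main Lemma}\label{S3}

The hypotheses \eqref{I:str} are preserved by translations and by the
substitutions $u\mapsto c\pm u$ with $c$ constant. We may therefore assume that
$z=0$ and that $0\le u\le\omega$ in $Q_{\omega,\rho}$.

\subsection{A change of variables}
Let $\Lambda\ge1$ be a constant to be chosen, and put
\[
\mu=e^{-3\Lambda},\qquad R=\frac{\mu\rho}3,\qquad \lambda=\frac{\mu^3}3 .
\]
For $0\le s\le3$, define a decaying level and its clock by
\[
k(s)=\omega e^{-\Lambda s},\qquad t(s)=-\int_s^3T_{k(\tau),R}\,d\tau .
\]
Since $\mu\omega\le k\le\omega$, Lemma~\ref{L:G}(c) shows that
\[
T_{\omega,\lambda\rho}\le\mu^2T_{\omega,R}\le T_{k(s),R}
\le T_{\omega,R/\mu}\le\tfrac13T_{\omega,\rho}.
\]
Also $2R<\rho$ and $\lambda\rho<R/2$. Consequently
\begin{equation}\label{E:incl}
B_{2R}\times(t(0),0)\subset Q_{\omega,\rho},\qquad
Q_{\omega,\lambda\rho}\subset B_{R/2}\times(t(2),0).
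\end{equation}
We can thus define a bounded nonnegative function on $B_2\times(0,3)$ by
\begin{equation}\label{E:v}
v(x,s)=\frac{u(Rx,t(s))}{k(s)} .
\end{equation}

\begin{lemma}\label{L:v}
Let $M=1+2g_1C_1/C_0$. There are an integrable vector field $\mathbf b$ and an
integrable function $h$ on $B_2\times(0,3)$ such that
\begin{gather}
v_s-\di\mathbf b=\Lambda v\quad\text{in the sense of distributions},
\label{E:veq}\\
\mathbf b\cdot Dv-|\mathbf b|\ge\tfrac12C_0|Dv|^p-C_0M^{g_1},
\label{E:vstr}\\
|\mathbf b(z)|\,|Dv(z')|\le h(z)+h(z')\quad\text{for almost all }z,z'.
\label{E:vint}
\end{gather}
\end{lemma}

\begin{proof}
Put $\kappa=k(s)/R$ and $\mathbf b=\kappa\mathbf A/G(\kappa)$, where
$\mathbf A=\mathbf A(\cdot,\cdot,u,Du)$ is evaluated at $(Rx,t(s))$. Since
$t'=k^2/G(\kappa)$ and $k'=-\Lambda k$, changing variables in \eqref{I:eq}
gives \eqref{E:veq}. We have $Du=\kappa Dv$, so, with $r=|Dv|$,
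\[
\mathbf b\cdot Dv\ge C_0\frac{G(\kappa r)}{G(\kappa)},\qquad
|\mathbf b|\le C_1\frac{\kappa g(\kappa r)}{G(\kappa)} .
\]
If $r\ge M$, then \eqref{I:G} gives
$|\mathbf b|\le\frac12C_0G(\kappa r)/G(\kappa)$, and hence
$\mathbf b\cdot Dv-|\mathbf b|\ge\frac12C_0r^p$ by Lemma~\ref{L:G}(a). If
$r<M$, then $\mathbf b\cdot Dv\ge0$ and, because $g$ is monotone,
\[
|\mathbf b|\le\tfrac12C_0G(\kappa M)/G(\kappa)\le\tfrac12C_0M^{g_1},
\qquad r^p\le M^{g_1}.
\]
This proves \eqref{E:vstr}. Finally, $\kappa$ lies between two positive
constants. By Lemma~\ref{L:G}(b), $\mathbf b$ is therefore integrable, and
\eqref{E:vint} holds when $h$ is a large constant multiple of $G(\kappa|Dv|)$.
\end{proof}

The constants in \eqref{E:vstr} do not depend on $\Lambda$, and no bound for
$h$ will enter the estimates. The function $G$ plays no further role.

\subsection{The basic results}
Let
\[
Y(s)=\int_{B_1}\bigl(\zeta(x)-v(x,s)\bigr)_+^2\,dx .
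\]
By the energy estimate, Proposition~\ref{P:energy}, we may regard $Y$ as an
absolutely continuous function on $[0,3]$. Our first proposition is the key
step.

\begin{proposition}\label{P:shrink}
For each $\nu\in(0,Z/2)$ there is a choice of $\Lambda\ge1$, determined by
$\nu$ and the data, for which $Y(0)\le Z/2$ implies that $Y\le\nu$ on $[1,3]$.
\end{proposition}

\begin{proof}
Let $w=(\zeta-v)_+$. Then $0\le w\le\zeta$ and $vw=w(\zeta-w)$, so
Proposition~\ref{P:energy} with $\psi=\zeta$ gives, for almost every $s$,
\[
Y'\le c_1|B_1|-c_0\int_{B_1}|Dw|^p\,dx-2\Lambda\int_{B_1}w(\zeta-w)\,dx .
\]
Take $\Lambda_0$ from Lemma~\ref{L:well} with $L=(c_1|B_1|+Z)/c_0$, and choose
$\Lambda=1+c_0\Lambda_0$. Then
\[
Y'\le-Z\quad\text{almost everywhere on the set where }\nu\le Y\le\tfrac34Z .
\]
In particular, $Y$ cannot cross any level in $[\nu,\frac34Z)$ upward. Hence
$Y\le Z/2$ on $[0,3]$, and if $Y(s)>\nu$, then $Y>\nu$ on all of $[0,s]$. In
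that case $0\le Y(s)\le Z/2-Zs$, so $s\le\frac12$.
\end{proof}

The second proposition is De Giorgi's lemma.

\begin{proposition}\label{P:DG}
There is $\nu\in(0,Z/2)$, determined by the data and independent of $\Lambda$,
such that, if $Y\le\nu$ on $[1,3]$, then $v\ge\frac14$ almost everywhere in
$B_{1/2}\times(2,3)$.
\end{proposition}

\begin{proof}
For $j=0,1,2,\dots$, define on $B_1\times(0,3)$
\[
\psi_j=\zeta(x)-(2-s)_+-\tfrac14+2^{-j-3},\qquad w_j=(\psi_j-v)_+,
\]
and let $a_j$ be the $(N+1)$-dimensional measure of $\{w_j>0\}$. Then $w_j=0$
for $s\le1$ and near $\partial B_1$, while $w_j\le1$ and $\partial_s\psi_j\le1$.
We apply Proposition~\ref{P:energy} with $\psi=\psi_j$, discard the nonnegative
term containing $\Lambda$, and integrate in $s$. Since
$|Dw_j|\le|Dw_j|^p+\chi_{\{w_j>0\}}$, the result is
\[
\esssup_{0<s<3}\int_{B_1}w_j^2\,dx+\iint|Dw_j|\,dx\,ds\le Ca_j .
\]
Lemma~\ref{L:emb} now gives $\iint w_j^{1+2/N}\,dx\,ds\le Ca_j^{1+1/N}$.
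Because $w_j>2^{-j-4}$ wherever $w_{j+1}>0$, we find that
\[
a_{j+1}\le C\,8^ja_j^{1+1/N}.
\]
Where $w_0>0$, we have $s>1$ and $\zeta-v>\frac18$, so
$a_0\le64\int_1^3Y\,ds\le128\nu$. If $\nu$ is small enough, then $a_j\to0$ by
Lemma~\ref{L:iter}. Thus $v\ge\zeta-\frac14$ almost everywhere in
$B_1\times(2,3)$, and $\zeta>\frac12$ in $B_{1/2}$.
\end{proof}

\subsection{Completion of the proof}
Fix $\nu$ by Proposition~\ref{P:DG}, and then $\Lambda$ by
Proposition~\ref{P:shrink}. Let $v_1,Y_1$ correspond to $u$, and let $v_2,Y_2$
correspond to $\omega-u$. Since $v_1$ and $v_2$ are nonnegative and
$v_1+v_2=e^{\Lambda s}\ge1\ge\zeta$, we have
\[
(\zeta-v_1)_++(\zeta-v_2)_+\le\zeta .
\]
Hence $Y_1+Y_2\le Z$ almost everywhere, and by continuity also at $s=0$. So
$Y_i(0)\le Z/2$ for some $i$, and the two propositions give $v_i\ge\frac14$ in
$B_{1/2}\times(2,3)$. By \eqref{E:incl} and \eqref{E:v}, one of the functions
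$u$ and $\omega-u$ is at least $\mu\omega/4$ almost everywhere in
$Q_{\omega,\lambda\rho}$. The Main Lemma follows with $\sigma=1-\mu/4$. \qed

\section{Proofs of the auxiliary results}\label{S4}

\subsection{The energy estimate}
This estimate uses only Lemma~\ref{L:v} and the fact that $v$ is bounded and
nonnegative.

\begin{proposition}\label{P:energy}
Let $\psi$ be a Lipschitz function on $\overline{B_1}\times[0,3]$ with
$|D\psi|\le1$ and with $\psi\le0$ on $\partial B_1\times[0,3]$, and let
$w=(\psi-v)_+$. Then $\int_{B_1}w^2\,dx$ agrees almost everywhere with an
absolutely continuous function of $s\in[0,3]$, and for almost every $s$,
\begin{multline*}
\frac d{ds}\int_{B_1}w^2\,dx+c_0\int_{B_1}|Dw|^p\,dx
+2\Lambda\int_{B_1}vw\,dx\\
\le c_1\bigl|\{x\in B_1:w(x,s)>0\}\bigr|+2\int_{B_1}w\psi_s\,dx,
\end{multline*}
where $c_0=2^{-p}C_0$ and $c_1=C_0(2M^{g_1}+1)$.
\end{proposition}

\begin{proof}
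We claim that $w$ may be used as a test function in \eqref{E:veq}, that is,
\begin{equation}\label{E:id}
\frac d{ds}\int_{B_1}w^2\,dx
=2\int_{B_1}\bigl(w\psi_s-\Lambda vw+\mathbf b\cdot Dw\bigr)\,dx
\end{equation}
in the sense of distributions on $(0,3)$. By \eqref{E:vint}, the right side is
integrable on $(0,3)$, so the claim yields the absolute continuity. Where $w=0$
we have $Dw=0$ almost everywhere. Where $w>0$ we have $Dw=D\psi-Dv$, hence
$|Dw|^p\le2^p(1+|Dv|^p)$, and \eqref{E:vstr} gives
\[
2\mathbf b\cdot Dw\le2\bigl(|\mathbf b|-\mathbf b\cdot Dv\bigr)
\le2C_0M^{g_1}-C_0|Dv|^p\le c_1-c_0|Dw|^p .
\]
Thus the proposition follows from \eqref{E:id}.

To prove \eqref{E:id}, fix an open interval $I\Subset(0,3)$, and let a
subscript $\varepsilon$ denote standard mollification in $(x,s)$. For small
$\varepsilon$, we have $v_\varepsilon\ge0$ and
$\partial_sv_\varepsilon-\di\mathbf b_\varepsilon=\Lambda v_\varepsilon$ near
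$\overline{B_1}\times I$. The function $w^\varepsilon=(\psi-v_\varepsilon)_+$
is Lipschitz and vanishes on $\partial B_1\times I$. Integration by parts
therefore gives \eqref{E:id} on $I$ for $v_\varepsilon$, $w^\varepsilon$, and
$\mathbf b_\varepsilon$.

Now let $\varepsilon\to0$. The terms without $\mathbf b_\varepsilon$ converge
by bounded convergence. Since $D\psi=Dv$ almost everywhere on $\{\psi=v\}$, we
have $\mathbf b_\varepsilon\cdot Dw^\varepsilon\to\mathbf b\cdot Dw$ almost
everywhere. Averaging \eqref{E:vint} in $z$ and in $z'$ shows that
\[
|\mathbf b_\varepsilon\cdot Dw^\varepsilon|
\le|\mathbf b_\varepsilon|\,(1+|Dv_\varepsilon|)
\le|\mathbf b|_\varepsilon+2h_\varepsilon ,
\]
and the right side converges in $L^1(B_1\times I)$. By Vitali's theorem,
$\mathbf b_\varepsilon\cdot Dw^\varepsilon\to\mathbf b\cdot Dw$ in
$L^1(B_1\times I)$, which proves \eqref{E:id}.
\end{proof}

\subsection{A double-well inequality}

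\begin{lemma}\label{L:well}
For all $\nu>0$ and $L>0$ there is $\Lambda_0=\Lambda_0(N,p,\nu,L)>0$ such that
\[
\int_{B_1}|Dw|^p\,dx+\Lambda_0\int_{B_1}w(\zeta-w)\,dx\ge L
\]
whenever $w\in W^{1,p}(B_1)$, $0\le w\le\zeta$, and
$\nu\le\int_{B_1}w^2\,dx\le\frac34Z$.
\end{lemma}

\begin{proof}
Otherwise there are such functions $w_n$ with
\[
\int_{B_1}|Dw_n|^p\,dx<L,\qquad\int_{B_1}w_n(\zeta-w_n)\,dx<\frac Ln .
\]
Since $p>1$, Rellich's theorem provides a subsequence converging weakly in
$W^{1,p}(B_1)$ and almost everywhere to some $w$. Then $w(\zeta-w)=0$ almost
everywhere, and $\nu\le\int_{B_1}w^2\,dx\le\frac34Z$. The function $w/\zeta$
belongs to $W^{1,p}_{\rm loc}(B_1)$ and takes only the values $0$ and $1$. Its
gradient therefore vanishes almost everywhere, so it is constant. But then
$\int_{B_1}w^2\,dx$ equals $0$ or $Z$, a contradiction.
\end{proof}

\subsection{Embedding and iteration}
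The last two lemmas are classical (compare \cite[Chapter I]{DB93}).

\begin{lemma}\label{L:emb}
If $w\ge0$ and $w\in L^1(0,3;W^{1,1}_0(B_1))\cap L^\infty(0,3;L^2(B_1))$, then
\[
\iint w^{1+2/N}\,dx\,ds\le
C(N)\left(\esssup_{0<s<3}\int_{B_1}w^2\,dx\right)^{1/N}\iint|Dw|\,dx\,ds .
\]
\end{lemma}

\begin{proof}
For almost every $s$, the inequalities of H\"older and Sobolev give
\[
\int_{B_1}w^{1+2/N}\,dx\le\|w\|_{N/(N-1)}\|w\|_2^{2/N}
\le C(N)\|Dw\|_1\|w\|_2^{2/N},
\]
where $N/(N-1)=\infty$ if $N=1$. Now integrate in $s$.
\end{proof}

\begin{lemma}\label{L:iter}
If nonnegative numbers $a_j$ satisfy $a_{j+1}\le C\,8^ja_j^{1+1/N}$ for all
$j\ge0$ and $a_0\le C^{-N}8^{-N^2}$, then $a_j\le8^{-Nj}a_0$ for all $j$.
\end{lemma}

\begin{proof}
If the bound holds for $j$, then $a_{j+1}\le Ca_0^{1/N}a_j\le8^{-N}a_j$.
\end{proof}

\end{document}
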